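\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{quest}[theo]{Question}
\newtheorem*{prob}{Problem}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kd}{\mathfrak{d}}
\newcommand{\kc}{2^{\aleph_0}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sn}{\mathscr{N}^+}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\rs}{{\upharpoonright}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
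\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\spent}{spent}

\begin{document}

\title{Strong measure zero, null-additive sets, and Maharam algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E35, 03E17. Secondary: 28A60, 03E40.}
\keywords{Borel's conjecture, forcing, null-additivity, exhaustive submeasures.}

\begin{abstract}
We prove that every model of $\zfc$ has a ccc, $\omega^\omega$-bounding extension in which every strong measure zero set of reals is null-additive and some strong measure zero set has size continuum. The uniformity of the strong measure zero ideal can be made any regular uncountable cardinal below $\kb$ or above $\kd$. This strengthens Calder\'on's theorem on a problem of Bartoszy\'nski and Judah, and answers the three questions in his paper. The forcing is a transfinite version of Talagrand's Maharam algebra.
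\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much of the hierarchy of small sets of reals can collapse while Borel's conjecture fails.\footnote{Definitions are collected in Section 2.} The conjecture, from \cite{borel}, says that strong measure zero sets are countable. Sierpi\'nski \cite{sierp} refuted it under the continuum hypothesis, and Laver \cite{laver} showed that it is consistent. By the Galvin--Mycielski--Solovay theorem \cite{gms}, a set $X$ has strong measure zero exactly when $X+M\neq\bR$ for all meager $M$. Two stronger translation properties have been much studied, and by a theorem of Shelah \cite{shelah} they are related as follows:
\[
\text{null-additive}\ \Longrightarrow\ \text{meager-additive}\ \Longrightarrow\ \text{strong measure zero}.
\]
See \cite{cmr,cieslak,zind} for recent work on these classes.

Under Borel's conjecture all three classes consist of the countable sets. Bartoszy\'nski and Judah \cite{barjud} asked whether the last two can agree in any other way. The main theorem of Calder\'on \cite{cal} states that they can.\footnote{The proof in the arXiv version of \cite{cal} has a gap, which we describe in Section 5. Our arguments do not depend on it.} In the model proposed there, $\kc=\aleph_2$ and both classes equal $[\bR]^{\leq\aleph_1}$. For the strong measure zero ideal alone, this configuration goes back to Corazza \cite{cora} and to Goldstern, Judah, and Shelah \cite{gjs}. The first question left open in \cite{cal}, attributed there to the referee, is the following.

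\begin{prob}[{\cite[Question 5.1]{cal}}]
Can the strong measure zero sets coincide with the meager-additive sets without being the sets of size at most some fixed cardinal?
\end{prob}

We show that they can, and that null-additivity can take the place of meager-additivity. Write $\sn$ for the ideal of strong measure zero sets of reals.

\begin{theoalph}\label{A}
Let $\theta$ be a regular uncountable cardinal with $\theta<\kb$ or $\theta>\kd$, and let $\kappa\geq\theta$ satisfy $\kappa^{\aleph_0}=\kappa$. There is a Maharam algebra which forces the following.
\begin{enumerate}
\item Every strong measure zero set of reals is null-additive.
\item $\kc=\kappa$, and there is a strong measure zero set of size $\kc$.
\item $\add(\sn)=\cov(\sn)=\non(\sn)=\cof(\sn)=\theta$.
\end{enumerate}
\end{theoalph}

Such $\theta$ and $\kappa$ exist in every model of $\zfc$. Item (2) solves the problem, since $\bR$ does not have strong measure zero. If $\kb>\aleph_1$ we may take $\theta=\aleph_1$; then some set of size $\aleph_1$ fails to have strong measure zero, and $\cof(\sn)=\aleph_1<\kb$. The same construction gives models in which all three classes equal $[\bR]^{\leq\kappa}$ for arbitrarily large $\kappa$ (Corollary \ref{small}). It also answers the other two questions of \cite{cal} (Section 5).

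The regularity of $\theta$ is necessary, because the additivity and the uniformity of the null-additive ideal are equal \cite{cmr}. When $\kb=\kd$, the other hypothesis on $\theta$ is necessary as well.

\begin{theoalph}\label{B}
Assume $\mathrm{GCH}$. Let $\mu$ and $\theta$ be regular uncountable cardinals, and let $\kappa\geq\mu,\theta$ have uncountable cofinality. The following are equivalent.
\begin{enumerate}
\item $\theta\neq\mu$.
\item Some ccc extension satisfies $\kb=\kd=\mu$ and items \textup{(1)--(3)} of Theorem \ref{A}.
\item Some ccc extension satisfies $\kb=\kd=\mu$ and $\non(\sn)=\theta$, and has all of its strong measure zero sets of reals meager-additive.
\end{enumerate}
\end{theoalph}

As in \cite{gjs,cal}, the plan is to show that every strong measure zero set is contained in an intermediate model, and that the reals of each intermediate model become small later on. Countable support iterations do not reach past $\kc=\aleph_2$, so we use instead a single exhaustive submeasure on a product indexed by an arbitrary limit ordinal. It is a variant of the submeasure with which Talagrand \cite{tal} solved Maharam's problem. Covering by sets with many holes is an idea of Roberts \cite{rob}. Measuring the holes by a submeasure is due to Farah \cite{farah}. Our prices, the downward induction on levels, and the choice of a hole by averaging follow \cite{tal}. What we add is that a cover may be chosen as the coordinates are revealed, and that the holes may be small. This yields a Fubini inequality, which replaces the compactness argument of \cite{farah,tal} and works past $\omega$. Forcing with Talagrand's original algebra was studied by Selim \cite{selim}, who showed that it makes the ground model reals null and meager.

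Section 2 contains background and two lemmas on Maharam algebras. The submeasures are constructed in Section 3. Theorems \ref{A} and \ref{B} are proved in Section 4, and Section 5 contains remarks and questions.

\section{Preliminaries}

\subsection{Terminology}

We write $\bN$, $\bR$, and $\bC$ for the non-negative integers, the real line, and the Cantor group. Metrics are denoted by $\rho$. ``Almost all'' means all but finitely many. The cardinals $\kb$ and $\kd$ are the least sizes of an unbounded and of a dominating family in $\bN^\bN$. The additivity, covering, uniformity, and cofinality of an ideal have their usual meanings, so that $\add\leq\cov,\non\leq\cof$. Recall that a ccc, $\omega^\omega$-bounding forcing preserves cardinals, cofinalities, $\kb$, and $\kd$.

\subsection{Additivity and strong nullity}

A subset $X$ of a metric space $Y$ has \emph{strong measure zero} if, for any positive reals $\varepsilon_n$, it can be covered by sets $U_n$ of diameter at most $\varepsilon_n$. These sets form a $\sigma$-ideal. By splitting $\bN$ into infinitely many infinite sets, one then finds points $z_n$, in any given dense subset of $Y$, such that each $x\in X$ satisfies $\rho(x,z_n)<\varepsilon_n$ for infinitely many $n$.

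A subset $X$ of $\bR$ or $\bC$ is \emph{null-additive} if $X+N$ is null for every null set $N$, and \emph{meager-additive} if $X+M$ is meager for every meager set $M$. The implications displayed in the introduction hold in both groups; see \cite{gms,shelah}, and \cite[Section 6]{zind} for the first implication in $\bR$.

We say that $X\subseteq Y$ has \emph{strict measure zero} if, for any positive reals $\varepsilon_n$, there are sets $F_n\subseteq Y$ with $|F_n|\leq n$ such that each $x\in X$ satisfies $\rho(x,F_n)<\varepsilon_n$ for almost all $n$. The term, and the following facts, are from Zindulka \cite{zind}.

\begin{prop}\label{strict}
The sets of strict measure zero form a $\sigma$-ideal, and they have strong measure zero. In $\bR$ and in $\bC$ they are null-additive.
\end{prop}

\begin{proof}
Let $(\varepsilon_n)$ be decreasing. If $(F^m_j)_j$ works for $X_m$ and the sequence $(\varepsilon_{(j+1)^2})_j$, then the sets $F_n:=\bigcup_{m<j}F^m_j$, for $j^2\leq n<(j+1)^2$, work for $\bigcup_mX_m$. To get a cover with diameters $\varepsilon_n$, apply the definition to $(\varepsilon_{n^2}/2)_n$ and list the points of the sets $F_n$ in order.

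A null set $N$ is contained in $\limsup_nK_n$ for some compact sets $K_n$ of measure less than $4^{-n}$. Choose $\varepsilon_n$ so that the $\varepsilon_n$-neighborhood $K_n'$ of $K_n$ still has measure less than $4^{-n}$. Then $X+N\subseteq\limsup_n(F_n+K'_n)$, which is null.
\end{proof}

\subsection{Forcing with submeasures}

A \emph{submeasure} on a Boolean algebra is a monotone, subadditive real function $\nu$ with $\nu(0)=0$. It is \emph{exhaustive} if $\nu(E_n)\to0$ for every disjoint sequence $(E_n)$. It is \emph{continuous} if $\nu(e_n)\to0$ whenever $(e_n)$ decreases to $0$. A \emph{Maharam algebra} is a complete Boolean algebra with a strictly positive continuous submeasure.

We use the following standard facts; see \cite[\S393]{frem}. Maharam algebras are ccc and weakly distributive, hence $\omega^\omega$-bounding. Continuous submeasures are countably subadditive, so the Borel--Cantelli lemma holds: if $\sum_n\nu(e_n)<\infty$, then $\limsup_ne_n=0$. If $\nu$ is a non-zero exhaustive submeasure on an algebra $\sA$, then the completion $\bB(\nu)$ of $\sA$ for the pseudometric $\nu(E\triangle F)$ is a Maharam algebra under the extension of $\nu$. The closure in $\bB(\nu)$ of a subalgebra of $\sA$ is a complete subalgebra. We use the same letter for an element of $\sA$ and its image in $\bB(\nu)$.

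Suppose that $\sA$ is the clopen algebra of a product of finite sets. A generic filter $G$ on $\bB(\nu)$ determines a point $x_G$ of the product such that $x_G\in E$ if and only if $E\in G$, for $E\in\sA$. If $\nu(e\triangle E_n)\leq2^{-n}$, then by Borel--Cantelli $e\in G$ if and only if $x_G\in E_n$ for almost all $n$. So $G$ and $x_G$ generate the same extension.

\begin{lem}\label{random}
Let $\sA$ and $\nu$ be as above in a transitive model $W$. Let $x$ be a point of the product, in a larger model. Suppose that $x$ lies in only finitely many $E_n$ whenever $(E_n)\in W$ is a sequence in $\sA$ with $\sum_n\nu(E_n)<\infty$. Then $x=x_K$ for a $W$-generic filter $K$ on $\bB(\nu)^W$.
\end{lem}

\begin{proof}
Given $e\in\bB(\nu)^W$, choose in $W$ sets $E_n\in\sA$ with $\sum_n\nu(e\triangle E_n)<\infty$. By hypothesis, the truth value of ``$x\in E_n$'' is eventually constant, and its limit does not depend on the choice. Put $e\in K$ if the limit is ``true''. Then $K$ is an ultrafilter, and it contains $E\in\sA$ exactly when $x\in E$.

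Suppose that $(e_m)\in W$ and $\nu(e_m)\leq2^{-m}$. Choose $E_{m,n}$ with $\nu(e_m\triangle E_{m,n})\leq2^{-m-n}$. The sets $E_{m,0}$ and $E_{m,n}\triangle E_{m,n+1}$, for all $m$ and $n$, have summable submeasures. Hence $e_m\notin K$ for large $m$. Given a maximal antichain in $W$, we can take the $e_m$ to be complements of joins of finitely many of its members. So $K$ meets the antichain.
\end{proof}

\begin{lem}\label{thick}
Let $W[K]$ be a generic extension of $W$ by a Maharam algebra, and let $C$ be a compact metric space in $W$. Let $y\in W[K]$ be a point of the completion of $C$ which is not in $C$. There is a sequence $(\delta_n)\in W$ of positive reals such that, for every sequence $(z_n)\in W$ in $C$, we have $\rho(y,z_n)\geq\delta_n$ for almost all $n$.
\end{lem}

\begin{proof}
Let $e\in K$ force that $\dot y\notin C$, work in $W$, and fix $n$. For each $z\in C$, continuity gives $r_z>0$ with $\nu(e\wedge\|\rho(\dot y,z)<2r_z\|)\leq2^{-n}$. Finitely many of the open balls with center $z$ and radius $r_z$ cover $C$. Let $\delta_n$ be the least of their radii. Then $\nu(e\wedge\|\rho(\dot y,z')<\delta_n\|)\leq2^{-n}$ for every $z'\in C$. Now apply Borel--Cantelli.
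\end{proof}

\section{The forcing notions $\bB(\bt)$}

Throughout this section, $\lambda$ is a limit ordinal and $\bt=(t_i:i<\lambda)$ is a sequence of non-empty finite sets. We think of the ordinals as times. Let
\[
\Omega:=\prod_{i<\lambda}t_i\qquad\text{and}\qquad\Omega_\alpha:=\prod_{i<\alpha}t_i .
\]
Let $\sA[\alpha,\beta)$ be the algebra of clopen subsets of $\Omega$ that depend only on coordinates in $[\alpha,\beta)$. The \emph{section} of a clopen set $E$ at $u\in\Omega_\alpha$ is
\[
E_u:=\{z\in\Omega:u\cup z\rs[\alpha,\lambda)\in E\}\in\sA[\alpha,\lambda).
\]
It depends on only finitely many coordinates of $u$. For $k\geq1$ let
\[
N_k:=2^{(k+1)4^k+3k+13}.
\]
It will be essential that these numbers do not depend on $\bt$.

\begin{defin}\label{def}
By recursion on $\beta\leq\lambda$ we define functions $\nu_\alpha^\beta$ on $\sA[\alpha,\beta)$, for all $\alpha\leq\beta$. A \emph{bet} $Z$ on $[\alpha,\beta)$ consists of:
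\begin{enumerate}
\item an integer $k\geq1$, its \emph{level};
\item intervals $[\alpha_j,\beta_j)$ for $j<r$, its \emph{gaps}, where $1\leq r\leq N_k$ and
\[
\alpha\leq\alpha_0<\beta_0\leq\alpha_1<\beta_1\leq\dots\leq\alpha_{r-1}<\beta_{r-1}<\beta;
\]
\item sets $H_j\in\sA[\alpha,\beta_j)$ for $j<r$, its \emph{holes}, such that
\[
\nu_{\alpha_j}^{\beta_j}\bigl((H_j)_u\bigr)>2^{-k}\quad\text{for every }u\in\Omega_{\alpha_j};
\]
\item a set $A_Z\in\sA[\alpha,\alpha_0)$, its \emph{trigger}.
\end{enumerate}
The bet \emph{starts} at $\st(Z):=\alpha_0$ and \emph{ends} at $\beta_{r-1}$. Its \emph{price} is
\[
w(Z):=2^{-k}(N_k/r)^{4^{-k}}.
\]
It is \emph{placed} at $x\in\Omega$ if $x\in A_Z$, and it \emph{wins} at $x$ if $x\in A_Z\setminus\bigcup_jH_j$.

A \emph{strategy} on $[\alpha,\beta)$ is a finite indexed family of bets on $[\alpha,\beta)$. Its \emph{cost} is the maximum, over $x\in\Omega$, of the total price of the bets placed at $x$. It \emph{covers} $E$ if at each point of $E$ one of its bets wins. Set
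\[
\nu_\alpha^\beta(E):=\min\bigl\{1,\ \inf\{\text{cost of }S:S\text{ is a strategy on }[\alpha,\beta)\text{ covering }E\}\bigr\},
\]
where $\inf\emptyset=\infty$. We abbreviate $\nu_\alpha^\lambda$ as $\nu_\alpha$.
\end{defin}

The recursion is legitimate because $\beta_j<\beta$. It involves only finite objects, so it is absolute for transitive models containing $\bt$. Note that a bet on a subinterval of $[\alpha,\beta)$ is also a bet on $[\alpha,\beta)$.

\begin{lem}\label{basic}
Let $\alpha<\lambda$.
\begin{enumerate}
\item Each $\nu_\alpha^\beta$ is a submeasure, and $\nu_\alpha\leq\nu_\alpha^\beta$ on $\sA[\alpha,\beta)$.
\item If $I\subseteq[\alpha,\lambda)$ has $N_k$ elements, and $\emptyset\neq s_i\subseteq t_i$ for $i\in I$, then
\[
\nu_\alpha\bigl(\{x:x(i)\notin s_i\text{ for all }i\in I\}\bigr)\leq2^{-k}.
\]
\item Let $E\in\sA[\alpha,\lambda)$, and let $A_j\in\sA[\alpha,\alpha_j)$, for $j<m$, be pairwise disjoint. If $\nu_{\alpha_j}(E_{x\rs\alpha_j})\leq\eta$ whenever $x\in A_j$, then $\nu_\alpha(E\cap\bigcup_jA_j)\leq\eta$.
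\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is immediate. For (2), there are no bets on $[i,i+1)$, so $\nu_i^{i+1}$ equals $1$ on non-empty sets. Use the bet of level $k$ with trigger $\Omega$, gaps $[i,i+1)$, and holes $\{x:x(i)\in s_i\}$, for $i\in I$.

For (3), we may assume that $\eta<1$. After splitting the sets $A_j$, we may also assume that $E_{x\rs\alpha_j}$ has a constant value $E^j$ on $A_j$. Given $\eta'>\eta$, choose a strategy on $[\alpha_j,\lambda)$ of cost less than $\eta'$ covering $E^j$, and intersect all of its triggers with $A_j$. Together, the resulting bets form a strategy on $[\alpha,\lambda)$ of cost less than $\eta'$ covering $E\cap\bigcup_jA_j$.
\end{proof}

Item (3) is the Fubini inequality mentioned in the introduction. We must now check that the extra freedom in the covers has not made the submeasures vanish.

\begin{theo}\label{nonzero}
For every $\alpha<\lambda$, $\nu_\alpha(\Omega)=1$.
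\end{theo}

\begin{proof}
Let $c_k:=2^{1-2^{1-k}}$, so that $c_1=1$, $c_{k+1}=2^{2^{-k}}c_k$, and $c_k<2$. Fix $p\geq1$. By downward induction on $k\leq p$ we prove the following, for all $\alpha$ at once:
\begin{itemize}
\item[$(*_k)$] No strategy on $[\alpha,\lambda)$ with cost at most $c_k$ and all levels in $[k,p)$ covers $\Omega$.
\end{itemize}
The theorem follows from $(*_1)$, as $p$ is arbitrary, and $(*_p)$ is trivial. Assume $(*_{k+1})$, and let $S$ be a strategy as in $(*_k)$. We will construct a point $x$ at which no bet of $S$ wins. Set
\[
\eta:=2^{-k},\qquad M:=2^{k+4},\qquad L:=2^{2k+9}.
\]
Discard the bets with empty trigger. Every remaining bet has price at most $2$. So if its level is $l$, its number of gaps is at least
\[
N_l\,2^{-(l+1)4^l}=2^{3l+13}\geq ML.
\]
Call a bet of $S$ \emph{low} if its level is $k$, and \emph{high} otherwise.

\smallskip\noindent\emph{Step 1: Shortening the high bets.}
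For a high bet $Z$ with $r$ gaps, let $q(Z):=\lceil r/(4M)\rceil$. For $\tau\in[\alpha,\lambda)$, let $Z^\tau$ be the bet obtained from $Z$ by keeping only the first $q(Z)$ gaps that begin at or after $\tau$, together with their holes. If there are not that many, $Z^\tau$ is undefined. Since $(4M)^{4^{-k-1}}\leq2^{2^{-k}}$,
\begin{equation}\label{price}
w(Z^\tau)\leq\frac{c_{k+1}}{c_k}\,w(Z)\leq2w(Z).
\end{equation}
For $u\in\Omega_\tau$, we may replace the trigger and the holes of $Z^\tau$ by their sections at $u$. A section of a section is a section, so this gives a bet on $[\tau,\lambda)$. It has the same price as $Z^\tau$, and behaves like $Z^\tau$ at the points extending $u$. We obtain two ways of extending $u$ to a point $y\in\Omega$.

\emph{Free move.} By \eqref{price}, the sections of all the bets $Z^\tau$ form a strategy on $[\tau,\lambda)$ of cost at most $c_{k+1}$. By $(*_{k+1})$, there is $y\supseteq u$ at which no $Z^\tau$ wins.

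\emph{Aimed move.} Let $[\tau,\tau^*)$ be a gap of a low bet, with hole $H$. Let $S'$ be the family of high bets $Z$ such that $Z^\tau$ is defined and ends before $\tau^*$. Suppose that we are given sets $A'_Z\in\sA[\alpha,\st(Z))$, for $Z\in S'$, such that
\begin{equation}\label{budget}
\sum\{w(Z):Z\in S',\ z\in A'_Z\}\leq\eta/2\quad\text{for all }z\supseteq u.
\end{equation}
Give $Z^\tau$ the trigger $A'_Z$ and take sections at $u$. By \eqref{price}, this gives a strategy on $[\tau,\tau^*)$ of cost at most $\eta<\nu_\tau^{\tau^*}(H_u)$, so it does not cover $H_u$. Hence there is $y\supseteq u$ in $H$ which lies in a hole of $Z^\tau$ whenever $Z\in S'$ and $y\in A'_Z$.

\smallskip\noindent\emph{Step 2: The construction.}
We proceed in rounds. A round begins at a time $\sigma$ with some $u\in\Omega_\sigma$. It ends at a time $\sigma'>\sigma$ with an extension of $u$ in $\Omega_{\sigma'}$, and the next round begins with that extension. The first round begins at $\alpha$, with an arbitrary $u$. The construction stops when $\sigma'=\lambda$.

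Consider a round beginning with $u\in\Omega_\sigma$. For $y\in\Omega$ and $\tau<\lambda$, let
\[
\spent(y,\tau):=\sum\{w(Z):Z\in S\text{ is placed at }y\text{ and }\sigma<\st(Z)\leq\tau\}.
\]
This depends only on $y\rs\tau$. The \emph{alarm} of $y$ is the least $\tau$ with $\spent(y,\tau)>\eta/4$, or $\lambda$ if there is none. Call a bet of $S$ \emph{old} if it starts at or before $\sigma$ and is placed at the points extending $u$. An old low bet is \emph{pending} if $u$ lies in none of the holes whose gaps end at or before $\sigma$.

\emph{Case 1: no bet is pending.} Make a free move $y$ from $u$. End the round at the alarm $\sigma'$ of $y$, with $y\rs\sigma'$.

\emph{Case 2: some bet is pending.} We check in Step 3 that every pending bet has at least $L$ gaps beginning at or after $\sigma$. Choose a pending bet for which the $L$-th such gap ends earliest, and consider its first $L$ such gaps. At most $4M$ of these disjoint intervals can contain $q(Z)$ gaps of a given high bet $Z$. The old bets have total price at most $2$. By averaging, one of the $L$ intervals, say $[\tau,\tau^*)$, has the following property: the old high bets $Z$ with at least $q(Z)$ gaps inside it have total price at most $8M/L=\eta/4$.

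Make a free move $y$ from $u$. If the alarm of $y$ is at most $\tau$, end the round there, with the restriction of $y$. Otherwise, make an aimed move $y'$ from $y\rs\tau$ into the hole of $[\tau,\tau^*)$, using
\[
A'_Z:=\{z\in A_Z:\spent(z,\st(Z))\leq\eta/4\}.
\]
Condition \eqref{budget} holds: the old bets contribute at most $\eta/4$ by the choice of the gap, and those starting after $\sigma$ contribute at most $\eta/4$ by the definition of $A'_Z$. End the round at $\tau^*$ or at the alarm of $y'$, whichever comes first, with the restriction of $y'$.

\smallskip\noindent\emph{Step 3: The low bets.}
Every round that does not stop the construction either ends at an alarm, or makes a pending bet cease to be pending. The total price placed at any point is at most $2$. So there are at most $8/\eta$ rounds of the first kind and at most $2/\eta$ of the second. Hence at most $M$ rounds ever begin.

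A low bet has price at least $\eta$. So if it is placed along our construction, it cannot start strictly inside a round, and its start is the beginning of a round. During a round in which it is pending, at most $L$ of its gaps begin. Indeed, the round ends no later than $\tau^*$, and by our choice $\tau^*$ is no later than the end of its $L$-th next gap. Since the bet has at least $ML$ gaps, it has at least $L$ gaps left at the beginning of any round in which it is pending. This justifies Case 2.

The construction therefore stops, with a point $x\in\Omega$, in a round of Case 1 whose alarm is $\lambda$. No bet is pending at the beginning of this round, and no low bet placed at $x$ starts later. So no low bet wins at $x$.

\smallskip\noindent\emph{Step 4: The high bets.}
The moves divide $[\alpha,\lambda)$ into at most $2M$ consecutive intervals $[\tau,\tau')$. For each of them, the move $y$ made from $x\rs\tau$ satisfies $y\rs\tau'=x\rs\tau'$. Suppose that a high bet $Z$ with $r$ gaps wins at $x$.

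Assume that more than $q(Z)$ gaps of $Z$ begin in one of these intervals $[\tau,\tau')$. Then $Z^\tau$ is defined and ends before $\tau'$, so it wins at $y$. This is impossible if the move was free. If the move was aimed, then $\tau'\leq\tau^*$, so $Z\in S'$. Moreover $\st(Z)<\tau'$, and $\tau'$ is at most the alarm of $y$, so $y\in A'_Z$. Then $y$ lies in a hole of $Z^\tau$, which is again impossible.

It follows that $r\leq2Mq(Z)<r/2+2M$. This contradicts $r\geq ML\geq4M$.
\end{proof}

\begin{theo}\label{exh}
For every $\alpha<\lambda$, the submeasure $\nu_\alpha$ is exhaustive.
\end{theo}

\begin{proof}
We show by induction on $\beta\in[\alpha,\lambda]$ that $\nu_\alpha$ is exhaustive on $\sA[\alpha,\beta)$. The case $\beta=\alpha$ is trivial.

Let $(E_n)$ be a disjoint sequence in $\sA[\alpha,\beta+1)$. For $s\in t_\beta$, let $E^s_n$ be the set of points that fall into $E_n$ when their coordinate $\beta$ is changed to $s$. For each $s$, the sets $E_n^s$ form a disjoint sequence in $\sA[\alpha,\beta)$. Since $E_n\subseteq\bigcup_sE_n^s$, we get $\nu_\alpha(E_n)\to0$.

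Now let $\beta>\alpha$ be a limit ordinal, and let $(E_n)$ be a disjoint sequence in $\sA[\alpha,\beta)$. Fix $k\geq1$ and write $N:=N_k$. We define $\alpha=\alpha_0<\dots<\alpha_N<\beta$ and $0=n_0<\dots<n_N$. Given $\alpha_j$ and $n_j$, let
\[
D_{j,n}:=\bigl\{x:\nu_{\alpha_j}\bigl((E_n)_{x\rs\alpha_j}\bigr)>2^{-k}\bigr\}\in\sA[\alpha,\alpha_j).
\]
There is $n_{j+1}>n_j$ such that the set $B_j:=\bigcup\{D_{j,n}:n_j\leq n<n_{j+1}\}$ satisfies
\begin{equation}\label{egorov}
\nu_\alpha(D_{j,n}\setminus B_j)\leq2^{-k}/N\quad\text{for all }n\geq n_{j+1}.
\end{equation}
Otherwise, successive failures of \eqref{egorov} would give a disjoint sequence in $\sA[\alpha,\alpha_j)$ with submeasures above $2^{-k}/N$, contrary to the induction hypothesis. Choose $\alpha_{j+1}\in(\alpha_j,\beta)$ such that $E_n\in\sA[\alpha,\alpha_{j+1})$ for all $n<n_{j+1}$. Put
\[
H_j:=(\Omega\setminus B_j)\cup\bigcup\{E_n:n_j\leq n<n_{j+1}\}\in\sA[\alpha,\alpha_{j+1}).
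\]

Each section of $H_j$ at time $\alpha_j$ either equals $\Omega$, or contains a section of some $E_n$ whose $\nu_{\alpha_j}$-submeasure exceeds $2^{-k}$. By Theorem \ref{nonzero} and Lemma \ref{basic}(1), the gaps $[\alpha_j,\alpha_{j+1})$, the holes $H_j$, and the trigger $\Omega$ form a bet of level $k$ and price $2^{-k}$. Thus $\nu_\alpha(\Omega\setminus\bigcup_jH_j)\leq2^{-k}$.

Let $n\geq n_N$. By disjointness, a point of $E_n\cap H_j$ lies outside $B_j$. Therefore
\[
E_n\subseteq\Bigl(\Omega\setminus\bigcup_{j<N}H_j\Bigr)\cup\bigcup_{j<N}(D_{j,n}\setminus B_j)\cup\Bigl(E_n\setminus\bigcap_{j<N}D_{j,n}\Bigr).
\]
The middle term has submeasure at most $2^{-k}$ by \eqref{egorov}. So does the last, by Lemma \ref{basic}(3) applied to the sets $A_j:=\bigcap_{i<j}D_{i,n}\setminus D_{j,n}$. Hence $\limsup_n\nu_\alpha(E_n)\leq3\cdot2^{-k}$, and $k$ was arbitrary.
\end{proof}

\begin{defin}
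The forcing notion $\bB(\bt)$ is the Maharam algebra $\bB(\nu_0)$. For $\alpha<\lambda$, let $\bB_\alpha$ be the closure of $\sA[0,\alpha)$ in $\bB(\bt)$. For a generic filter $G$, let $G_\alpha:=G\cap\bB_\alpha$.
\end{defin}

The next proposition says that $\bB(\bt)$ behaves like an iteration of length $\lambda$.

\begin{prop}\label{factor}
Let $G$ be $V$-generic on $\bB(\bt)$, and let $\alpha<\lambda$.
\begin{enumerate}
\item If $(E_n)\in V[G_\alpha]$ is a sequence in $\sA[\alpha,\lambda)$ with $\sum_n\nu_\alpha(E_n)<\infty$, then $x_G$ lies in only finitely many $E_n$.
\item $V[G]$ is a generic extension of $V[G_\alpha]$ by a Maharam algebra of $V[G_\alpha]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By discarding finitely many terms and grouping the others into finite unions, we may assume that $\nu_\alpha(E_n)\leq2^{-n}$. Take $\bB_\alpha$-names $\dot E_n$ for which this is forced, and fix $n$. There are disjoint $e_1,\dots,e_m\in\bB_\alpha$ such that $\nu_0(1\setminus\bigvee_je_j)\leq2^{-n}$ and each $e_j$ forces $\dot E_n=F_j$ for some $F_j$ with $\nu_\alpha(F_j)\leq2^{-n}$. Choose disjoint $A_j\in\sA[0,\alpha)$ with $\sum_j\nu_0(e_j\triangle A_j)\leq2^{-n}$. By Lemma \ref{basic}(3),
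\[
\nu_0\Bigl(\bigcup_j(A_j\cap F_j)\Bigr)\leq2^{-n}.
\]
Hence $\nu_0(\|\dot x_G\in\dot E_n\|)\leq3\cdot2^{-n}$, and Borel--Cantelli applies.

(2) The submeasure $\nu_\alpha$ is the same when computed in $V[G_\alpha]$. It is non-zero and exhaustive there, by Theorems \ref{nonzero} and \ref{exh} applied in that model. By (1) and Lemma \ref{random}, $x_G\rs[\alpha,\lambda)$ determines a $V[G_\alpha]$-generic filter $K$ on $\bB(\nu_\alpha)^{V[G_\alpha]}$. Since $x_G\rs\alpha\in V[G_\alpha]$, we have $V[G_\alpha][K]=V[x_G]=V[G]$.
\end{proof}

\section{A proof of the main results}

We begin with the obstruction in Theorem \ref{B}. Its proof uses the classical trick of writing a set as part of a sum of two concentrated sets.

\begin{prop}\label{zfc}
If $\kb=\kd=\non(\sn)$, then some strong measure zero set of reals is not meager-additive.
\end{prop}

\begin{proof}
Let $\theta$ be the common value. Fix functions $f_\xi$, for $\xi<\theta$, such that every $h\in\bN^\bN$ is eventually dominated by all but fewer than $\theta$ of them. Let $\{y_\xi:\xi<\theta\}\subseteq[0,1)$ fail to have strong measure zero. For each $\xi$, cut $\bN$ into consecutive intervals $[m_j,m_{j+1})$ with $m_{j+1}=m_j+f_\xi(m_j)+1$. For $e\in\{0,1\}$, obtain $y_\xi^e$ from $y_\xi$ by replacing with zeros its binary digits in the intervals with $j\equiv e\pmod2$. Then $y_\xi=y_\xi^0+y_\xi^1$.

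Each set $X^e:=\{y_\xi^e:\xi<\theta\}$ has strong measure zero. Indeed, given $(\varepsilon_n)$, cover the dyadic rationals by open intervals of lengths $\varepsilon_{2n}$, and let $U$ be their union. There is $h$ such that, for every $m$, each point of $[0,1)$ whose digits in $[m,m+h(m))$ vanish belongs to $U$. So $|X^e\setminus U|<\theta$, and $X^e\setminus U$ can be covered using the lengths $\varepsilon_{2n+1}$.

If both sets $X^e$ were meager-additive, then $X^0+X^1$ would be meager-additive too. It would then have strong measure zero, although it contains every $y_\xi$.
\end{proof}

The positive results all come from the following theorem.

\begin{theo}\label{main}
Let $\theta$ be a regular uncountable cardinal with $\theta<\kb$ or $\theta>\kd$, let $\kappa\geq\kc$ be a cardinal, and let $\lambda$ be the ordinal product $\kappa\cdot\theta$. There is a sequence $\bt$ of length $\lambda$ with the following property. If $G$ is $V$-generic on $\bB(\bt)$, and $W_\xi:=V[G_{\kappa\cdot\xi}]$ for $\xi<\theta$, then in $V[G]$:
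\begin{enumerate}
\item The sets $\bR\cap W_\xi$ form a strictly increasing chain with union $\bR$, and for $\xi>0$ we have $\kappa\leq|\bR\cap W_\xi|\leq(|\kappa\cdot\xi|^{\aleph_0})^V$.
\item A subset of $\bR$ or $\bC$ has strong measure zero if and only if it is included in some $W_\xi$.
\item Every strong measure zero subset of a $\sigma$-compact metric space has strict measure zero.
\end{enumerate}
\end{theo}

We first derive its consequences.

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{main}; note that $\kappa=\kappa^{\aleph_0}\geq\kc$. By (3) and Proposition \ref{strict}, strong measure zero sets of reals are null-additive. By (1), the continuum of the extension is $\kappa$. By (1) and (2), $\bR\cap W_1$ is a strong measure zero set of that size. Finally, $\sn$ is generated by a strictly increasing chain of regular length $\theta$ with union $\bR$. So $\theta\leq\add(\sn)$ and $\cof(\sn)\leq\theta$.
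\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (1). A finite support iteration of Hechler forcing of length $\mu$ forces $\kb=\kd=\kc=\mu$ and preserves $\kappa^{\aleph_0}=\kappa$. Follow it with the algebra of Theorem \ref{A}, which preserves $\kb$ and $\kd$. This gives (2). Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{zfc}.
\end{proof}

\begin{cor}\label{small}
If $\kappa$ is infinite and $\kappa^{\aleph_0}=\kappa$, then some Maharam algebra forces that $\kc=\kappa^+$ and that the strong measure zero, meager-additive, and null-additive sets of reals are exactly the sets of size at most $\kappa$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $\theta=\kappa^+>\kd$. For $\xi>0$, the model $W_\xi$ has exactly $\kappa$ reals, and any $\kappa$ reals lie in a single $W_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ consist of $0$ and the limit ordinals below $\lambda$. Assign to each $\gamma\in\Gamma$ a function $f_\gamma\colon\bN\to\bN\setminus\{0,1\}$, in such a way that every such function in $V$ occurs in every block $[\kappa\cdot\xi,\kappa\cdot(\xi+1))$. This is possible because $\kappa\geq\kc$. Cut $[\gamma,\gamma+\omega)$ into consecutive intervals $I_{\gamma,k}$, for $k\geq1$, with $|I_{\gamma,k}|=N_k$. Let
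\[
t_i:=\{0,\dots,f_\gamma(k)-1\}\quad\text{for }i\in I_{\gamma,k}.
\]
Let $G$ be generic on $\bB(\bt)$, and write $x:=x_G$. Lemma \ref{basic}(2) and Proposition \ref{factor}(1) give the following.
\begin{itemize}
\item[$(\dagger)$] Let $\gamma\in\Gamma$, and let $(s_i:\gamma\leq i<\gamma+\omega)\in V[G_\gamma]$ satisfy $\emptyset\neq s_i\subseteq t_i$. Then for almost all $k$ there is $i\in I_{\gamma,k}$ with $x(i)\in s_i$.
\end{itemize}

We start with (1). A name for a real involves countably many elements of $\bB(\bt)$, each of which is the limit of a sequence of clopen sets. So every real lies in some $W_\xi$. The upper bound holds because $\bB_\alpha$ is ccc and has size at most $|\alpha|^{\aleph_0}$ for infinite $\alpha$. The sequence $(x(\gamma+n):n\in\bN)$ belongs to $V[G_{\gamma+\omega}]$. It does not belong to $V[G_\gamma]$, for otherwise $s_i:=t_i\setminus\{x(i)\}$ would contradict $(\dagger)$. So each block adds $\kappa$ new reals.

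Next, let $C$ be a compact metric space in $V[G]$, with a dense sequence $(q_m)$. The matrix of distances $\rho(q_m,q_{m'})$ belongs to some $W_{\xi_0}$. For $\xi\geq\xi_0$, let $C_\xi$ be the completion of $\{q_m:m\in\bN\}$ computed in $W_\xi$, viewed as a subset of $C$. It is compact in $W_\xi$, and $C=\bigcup_\xi C_\xi$.

\begin{claim}
Each $C_\xi$ has strict measure zero, and every strong measure zero subset of $C$ is included in some $C_\xi$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let positive reals $\varepsilon_n$ be given. As the forcing is $\omega^\omega$-bounding, we may assume that $(\varepsilon_n)$ is decreasing and belongs to $V$. For the same reason there is $f\in V$, with values at least $2$, such that for each $k\geq1$ the open balls of radius $\varepsilon_{N_{k+1}}$ around the points $q_m$, $m<f(k)$, cover $C$. Choose $\gamma\geq\kappa\cdot\xi$ with $f_\gamma=f$, and put
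\[
F_n:=\{q_{x(i)}:i\in I_{\gamma,k}\}\quad\text{for }N_k\leq n<N_{k+1}.
\]
Let $F_n:=\emptyset$ for $n<N_1$. Then $|F_n|\leq n$ for all $n$. Given $y\in C_\xi$, let
\[
s_i:=\{m<f(k):\rho(y,q_m)<\varepsilon_{N_{k+1}}\}\quad\text{for }i\in I_{\gamma,k}.
\]
These sets are non-empty, and their sequence belongs to $V[G_\gamma]$. By $(\dagger)$, we have $\rho(y,F_n)<\varepsilon_n$ for almost all $n$. So $C_\xi$ has strict measure zero.

Now suppose that $X\subseteq C$ is included in no $C_\xi$. For $\xi_0\leq\xi<\theta$, choose $y_\xi\in X\setminus C_\xi$. By Proposition \ref{factor}(2), Lemma \ref{thick} applies to $y_\xi$ over $W_\xi$. Let $(\delta_n^\xi)_n$ be the sequence that it provides. In $V[G]$ we still have $\theta<\kb$ or $\theta>\kd$. In either case there are positive reals $\delta_n$ and a cofinal set $J\subseteq\theta\setminus\xi_0$ such that, for each $\xi\in J$, we have $\delta_n\leq\delta^\xi_n$ for almost all $n$.

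If $X$ had strong measure zero, there would be a sequence $(m_n)$ such that each $y\in X$ satisfies $\rho(y,q_{m_n})<\delta_n$ for infinitely many $n$. This sequence belongs to $W_\xi$ for some $\xi\in J$. But then $\rho(y_\xi,q_{m_n})\geq\delta_n^\xi\geq\delta_n$ for almost all $n$, a contradiction.
\end{proof}

Item (3) follows from the Claim, since the sets of strict measure zero form a $\sigma$-ideal. For (2), apply the Claim to $\bC$ and to the intervals $[-m,m]$, and use that $\theta$ has uncountable cofinality.
\end{proof}

\section{Concluding remarks}

Recall that an open cover of $Y$ is an \emph{$\omega$-cover} if it does not have $Y$ as a member and every finite subset of $Y$ lies in one of its members. In \cite{cal}, a set $X\subseteq\bR$ is called a \emph{relative pre-$\gamma$-set} if, from any $\omega$-covers $A_n$ of $\bR$, one can select $U_n\in A_n$ so that each point of $X$ lies in all but finitely many of the selected sets.

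Sets of strict measure zero have this property. Indeed, by compactness of $[-n,n]^n$, there is $\varepsilon_n\in(0,1)$ such that the $\varepsilon_n$-neighborhood of any set of at most $n$ points of $[-n,n]$ lies in a member of $A_n$. Take sets $F_n$ for these $\varepsilon_n$, and let $U_n\in A_n$ contain the $\varepsilon_n$-neighborhood of $F_n\cap[-n,n]$. So in our models every strong measure zero set is a relative pre-$\gamma$-set, and Borel's conjecture fails. This answers \cite[Question 5.2]{cal} negatively. The same argument applies to $\bC\cap V$ and to $\omega$-covers of $\bC$ from $V$. Thus such a selection for the ground model Cantor space can be added without adding unbounded reals, which answers \cite[Question 5.4]{cal} positively.

We now describe the gap mentioned in the introduction. The forcing $\bP(\bt)$ of \cite{cal} consists of the partial selectors of a sequence $(t_i:i\in\bN)$ of finite sets whose number of undefined positions in the $n$-th interval of a fixed partition is non-decreasing and tends to infinity. Suppose that $|t_i|\geq2$, as is the case in the application. Fix surjections $t_i\to\{0,1\}$, and let $c(n)$ be the sum modulo $2$ of the images of the generic values on the $n$-th interval. A condition decides $c$ up to its first interval with an undefined position, and all later intervals have such positions. Filling in finitely many more intervals completely gives a stronger condition, and this can produce any finite continuation of $c$. So $c$ is a Cohen real, and $\bP(\bt)$ is not $\omega^\omega$-bounding, contrary to \cite[Theorem 3.7]{cal}. Corollary \ref{small}, applied over a model of the continuum hypothesis with $\kappa=\aleph_1$, supplies a model with $\kc=\aleph_2$ in which both classes equal $[\bR]^{\leq\aleph_1}$. The main theorem of \cite{cal} therefore stands.

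We close with two questions that our method does not settle. Proposition \ref{zfc} uses a scale, and Theorem \ref{B} says nothing when $\kb<\kd$.

\begin{quest}
Suppose that Borel's conjecture fails and that every strong measure zero set of reals is meager-additive. Can $\non(\sn)$ be equal to $\kb$, or to $\kd$?
\end{quest}

In our models $\bN^\bN\cap V$ is a dominating family which, as a set of irrationals, has strong measure zero. Such a set is not even Menger. So relative covers cannot be replaced there by covers of the set itself.

\begin{quest}
Is it consistent that Borel's conjecture fails and every strong measure zero set of reals is a $\gamma$-set?
\end{quest}

\end{document}
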